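\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Va}{\operatorname{Va}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Global index via large circles]{Global index of real polynomials via large circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polynomial functions, index of the gradient, branches at infinity}

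\begin{abstract}
We give short proofs of the formula and of the upper bound found by Monsalve and Tib\u ar for the global index of a real polynomial in two variables. Both follow from counting the points in which a fibre meets a large circle. The argument needs neither clusters of Milnor arcs nor a resolution at infinity, and it gives a sharper bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\bR^2\to\bR$ be a polynomial of degree $d\ge2$ with isolated singularities. The local indices of $\grad f$ add up to its winding number along a large circle, the \emph{global index} $\ind_\infty(f)$. Durfee \cite{Dur} decomposed this number according to the tangencies between fibres and circles, and used a resolution of $f$ at infinity to prove that $\ind_\infty(f)\le\max\{1,d-3\}$. S\k{e}kalski \cite{Se} expressed it through the numbers of branches at infinity of the fibres. His formula was generalised by Dutertre \cite{Dut}, and has recently been applied to the real Jacobian problem \cite{BFGO}.

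Monsalve and Tib\u ar related the index to the splitting and vanishing of fibre components at infinity, two phenomena introduced in \cite{TZ}. Their main results \cite[Theorems 4.4 and 5.1]{MT} are the formula
\begin{equation}\label{eq:formula}
\ind_\infty(f)=1+\frac12\sum_{p\in\cL_f,\,\lambda\in\bR}\bigl(\Sp(p,\lambda)-\Va(p,\lambda)\bigr)-\frac12\Va(\pm\infty),
\end{equation}
valid when $f$ has a non-compact fibre, and the bound
\begin{equation}\label{eq:MT}
\begin{split}
\ind_\infty(f)\le{}&1+d_{Re}-2|\cL_f|\\
&-\sum_{p\in L^\infty\cap\{f_d=0\}}\left(\frac12\Bigl\lfloor\frac{\deg R_p^{\red}-1}{2}\Bigr\rfloor+\deg S_p+\deg K_p\right),
\end{split}
\end{equation}
in which a negative floor is replaced by $0$. The notation is recalled below. Their proof of \eqref{eq:formula} rests on the theory of clusters of Milnor arcs \cite{Mo} and on the localisation theorem of \cite{DJT}. Their proof of \eqref{eq:MT} also needs Durfee's resolution, a study of the tangents to clusters, and a classification of ``index gaps''.

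We prove both results using only the finiteness properties of semi-algebraic sets and Puiseux parametrisations. The starting point is Lemma \ref{l:count}. Its first part is Durfee's decomposition, and its second part is an elementary planar case of the Morse count on spheres used in \cite[\S3]{Dut}. Formula \eqref{eq:formula} follows once one sees that, outside a large disk, the splitting components are the segments and the vanishing components are the lines (Theorem \ref{t:formula}).

The new step is Lemma \ref{l:key}: every asymptote of a branch along which $f$ is bounded forces four ends of the curve $|f|=T$, for $T\gg1$. To see this, one takes such a branch with the smallest pole order and looks at the curve midway between its two halves. This replaces the resolution, the study of tangents and the classification of gaps. It gives \eqref{eq:MT} with the floor term increased to $\max\{\deg R_p^{\red}-1,0\}$ (Theorem \ref{t:bound}).

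One point in the statement of \eqref{eq:MT} needs care. The sets $S_p$ and $K_p$ consist of the tangent lines to certain branches, taken with multiplicities. We count a line once for each such branch, which is the count made in the proof in \cite{MT} and in \cite[Example 6.3]{MT}. Theorem \ref{t:bound} allows some larger weights as well. If one instead gives each line its multiplicity in the whole tangent cone, as the definition in \cite{MT} may suggest, then \eqref{eq:MT} is false (Example \ref{ex:cusp}).

Section \ref{s:arcs} contains the count on circles. Sections \ref{s:formula} and \ref{s:bound}, which are independent of each other, prove \eqref{eq:formula} and \eqref{eq:MT}. In \S\ref{ss:degree} we also recover the bounds in terms of the degree, and Section \ref{s:ex} has two examples.

\section{Milnor arcs and large circles}\label{s:arcs}

We write $F_t=f^{-1}(t)$, and $f_d$ for the top degree part of $f$. Let $Z$ be the finite set of real zeros of $f_d$ on the line at infinity $L^\infty\subset\bP^2$. Let $\cL_f\subset Z$ be the set of points at infinity which lie in the closure of some real fibre. We use polar coordinates $(r,\theta)$, and $C_r$ is the circle of radius $r$.

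The \emph{Milnor set} is the zero set of
\[
h:=xf_y-yf_x=\partial_\theta f .
\]
As in \cite{MT}, the origin is chosen so that $h\not\equiv0$. No other genericity is needed. Take $R$ so large that $E:=\{r\ge R\}$ contains no critical point of $f$, and that in $E$ the Milnor set is a smooth curve transverse to the circles. Its finitely many components in $E$ are the \emph{Milnor arcs} $\gamma$, and we parametrise each of them by $r\in[R,\infty[$.

Along $\gamma$ the gradient is radial and non-zero, so $\frac{d}{dr}f(\gamma(r))=\partial_rf$ has a constant sign $\sigma(\gamma)=\pm1$. Thus $f$ is strictly monotone on $\gamma$. We call $\gamma$ \emph{finite} if the limit of $f$ along it is finite.

The function $h$ has constant sign between consecutive arcs. Put $\e(\gamma)=1$, $-1$ or $0$ according as $f_{|C_r}$ has a local minimum, a local maximum or neither at $\gamma(r)$. This does not depend on $r$. The \emph{index} of $\gamma$ is
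\[
i(\gamma):=\tfrac12\,\e(\gamma)\sigma(\gamma).
\]
Finally, let $N_r(t):=\#(F_t\cap C_r)$. For $r\gg1$ this is the number $N(t)$ of ends of $F_t$.

\begin{lemma}\label{l:count}
\textup{(a)} \cite[\S3]{Dur} One has $\ind_\infty(f)=1+\sum_\gamma i(\gamma)$.

\textup{(b)} If $t$ is not a critical value of $f_{|C_R}$, then
\[
\sum_{\gamma\cap F_t\neq\emptyset}i(\gamma)=\tfrac14\bigl(N_R(t)-N(t)\bigr).
\]
\end{lemma}

\begin{proof}
(a) The vector $(\partial_rf,\,h/r)$ is $\grad f$ rotated by $-\theta$, so it winds $\ind_\infty(f)-1$ times along $C_R$. It is horizontal exactly on the Milnor arcs. There it crosses the horizontal axis counterclockwise if $\e\sigma=1$, clockwise if $\e\sigma=-1$, and does not cross if $\e=0$. The winding number is half the signed number of crossings.

(b) If $t$ is not a critical value of $f_{|C_r}$, then
\[
N_r(t)=2\sum_{f(\gamma(r))<t}\e(\gamma).
\]
Indeed, each interval of $C_r\cap\{f<t\}$ has two endpoints and contains one more local minimum than local maxima. If this set is the whole circle, both sides are $0$. Now subtract the equality for $r\gg1$ from the one for $r=R$. The arcs which miss $F_t$ cancel. An arc which meets $F_t$ occurs only for $r=R$ if $\sigma=1$, and only for $r\gg1$ if $\sigma=-1$, so it contributes $2\e\sigma=4i(\gamma)$.
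\end{proof}

Let $T$ exceed the supremum of $|f|$ on the disk $\{r\le R\}$ and on the finite arcs. Every other arc meets exactly one of $F_T$ and $F_{-T}$, and $N_R(\pm T)=0$. Lemma \ref{l:count} therefore gives
\begin{equation}\label{eq:basic}
\ind_\infty(f)=1+\sum_{\gamma\text{ finite}}i(\gamma)-\frac N4,\qquad\text{where } N:=N(T)+N(-T).
\end{equation}
In particular $N$ does not depend on the large number $T$.

\section{Index at infinity via splitting and vanishing}\label{s:formula}

Fix $\lambda\in\bR$. Since $f$ is strictly monotone on the Milnor arcs, we may enlarge $R$ so that none of them meets $F_\lambda$. By semi-algebraic triviality \cite[Theorem 9.3.2]{BCR}, $f_{|E}$ is a trivial fibration over a short open interval on either side of $\lambda$. Over each of these two intervals, the components of $F_t\cap E$ thus form finitely many continuous families $\alpha_t$. The \emph{limit set} of a family consists of the limits in $\bR^2$ of sequences $q_k\in\alpha_{t_k}$ with $t_k\to\lambda$.

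\begin{definition}[cf.\ {\cite[\S3.3 and \S4.1]{MT}}]
A family is \emph{vanishing} if its limit set is empty, and \emph{splitting} if its limit set is disconnected. We denote by $\Va(p,\lambda)$ and $\Sp(p,\lambda)$ the numbers of such families, from both sides of $\lambda$, which accumulate at $p\in L^\infty$. We denote by $\Va(\pm\infty)$ the number of components of $F_T\cup F_{-T}$ for $T\gg1$.
\end{definition}

\begin{lemma}\label{l:shape}
Let $R$ be large and let $t\ne\lambda$ be close to $\lambda$. Then each $\alpha_t$ is homeomorphic to a segment, a half-line or a line. The splitting families are the segments, and the vanishing families are the lines. Each family accumulates at a single point of $L^\infty$, and this point is in $\cL_f$.
\end{lemma}

\begin{proof}
The quotient $f/r^d$ tends uniformly to $f_d(\cos\theta,\sin\theta)$. Hence, for large $R$, the set $E\cap\{|f-\lambda|\le1\}$ lies in disjoint narrow sectors around the rays on which $f_d$ vanishes. A family stays in one sector, and can accumulate on $L^\infty$ only at the corresponding point $p\in Z$. A closed curve $\alpha_t$ would bound a disk in $E$, and this disk would contain a critical point of $f$. So $\alpha_t$ is a segment, a half-line or a line, with $2$, $1$ or $0$ endpoints on $C_R$.

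The curve $F_\lambda\cap E$ is transverse to all circles, so it consists of disjoint half-lines $\ell_1,\dots,\ell_m$ starting on $C_R$. Fix any $R'>R$. By compactness and the implicit function theorem, for $t$ close to $\lambda$ the part of $F_t$ in $\{R\le r\le R'\}$ consists of $m$ arcs crossing this annulus, which converge to the corresponding parts of the $\ell_j$. Such an arc lies in $\alpha_t$ exactly when its starting point is an endpoint of $\alpha_t$. The limit set is therefore the union of $2$, $1$ or $0$ of the $\ell_j$, respectively. This description also shows that enlarging $R$ does not change the type of a family.

Finally, either $\alpha_t$ or its limit set is an unbounded part of a fibre inside the sector, so $p\in\cL_f$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{MT}}]\label{t:formula}
If $f$ has a non-compact fibre, then \eqref{eq:formula} holds.
\end{theorem}

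\begin{proof}
Let $\Lambda$ be the finite set of limits of $f$ along the finite arcs. If $\lambda\notin\Lambda$, then for large $R$ the fibres near $F_\lambda$ miss the Milnor arcs. They meet $E$ in half-lines only, so nothing splits or vanishes at $\lambda$.

Choose $R$ as above for all $\lambda\in\Lambda$ at once. For a finite arc $\gamma$, the closure of the interval $f(\gamma)$ meets $\Lambda$ only at the limit of $f$ along $\gamma$. So, for small $\eta>0$, the arc $\gamma$ meets exactly one of the fibres $F_t$ with $t=\lambda\pm\eta$, $\lambda\in\Lambda$. The other Milnor arcs meet none of them. A segment of $F_t\cap E$ contributes $2$ to $N_R(t)-N(t)$, a half-line contributes $0$, and a line contributes $-2$. By Lemmas \ref{l:count}(b) and \ref{l:shape},
\[
\sum_{\gamma\text{ finite}}i(\gamma)=\frac12\sum_{p\in\cL_f,\,\lambda\in\bR}\bigl(\Sp(p,\lambda)-\Va(p,\lambda)\bigr).
\]

Let $\Gamma$ be the union of an unbounded component of a fibre with a disk which meets it and contains all critical points, and take $T>\sup_\Gamma|f|$. A compact component of $F_{\pm T}$ would surround a critical point. It would then meet the unbounded connected set $\Gamma$, which is impossible. So every component has two ends, that is, $N=2\Va(\pm\infty)$. Substituting in \eqref{eq:basic} gives \eqref{eq:formula}.
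\end{proof}

\section{Asymptotes, and upper bounds for the index}\label{s:bound}

For $p\in Z$, let $d_p$ be the order of vanishing of $f_d$ at $p$, and let $d_{Re}:=\sum_{p\in Z}d_p$. A \emph{Milnor branch at $p$} is a local irreducible component $\beta$ at $p$ of the projective closure of the complex curve $h=0$. It is \emph{real} if it contains a Milnor arc. We write $n_\beta$ for its intersection number with $L^\infty$, and use the following counts of Milnor branches at $p$:
\begin{itemize}
\item $m_p$ is the number of real branches, and $e_p:=d_p-1-m_p$;
\item $\rho_p=\deg R_p^{\red}$ is the number of distinct tangent lines to real branches;
\item $\deg S_p$ is the number of real branches which are singular or tangent to $L^\infty$, that is, which have $n_\beta\ge2$;
\item $\deg K_p$ is the number of non-real branches.
\end{itemize}

\begin{theorem}\label{t:bound}
One has
\begin{equation}\label{eq:bound}
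\ind_\infty(f)\le1+d_{Re}-2|\cL_f|-\sum_{p\in Z}\bigl(\max\{\rho_p-1,0\}+e_p\bigr),
\end{equation}
and, for each $p\in Z$,
\begin{equation}\label{eq:e}
e_p\ \ge\sum_{\beta\text{ real}}(n_\beta-1)+\sum_{\beta\text{ non-real}}n_\beta\ \ge\ \deg S_p+\deg K_p .
\end{equation}
In particular \eqref{eq:MT} holds.
\end{theorem}

\subsection{Asymptotes}

A \emph{branch at infinity} is a curve $(x(s),y(s))$, $0<|s|\ll1$, given by convergent real Laurent series of which at least one has a pole. Its \emph{order} $n$ is the larger of the pole orders, and its \emph{halves} are the parts $s>0$ and $s<0$. It tends to a point $p\in L^\infty$, where it has a tangent line $L\subset\bP^2$. We call $(p,L)$ its \emph{asymptote}. After a rotation and a change of parameter,
\[
p=[1:0:0],\qquad x=\pm s^{-n},\qquad y(s)=o(s^{-n}).
\]
Then $L$ is the line $y=c$ if $y(s)$ has a finite limit $c$, and $L=L^\infty$ otherwise.

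Along a branch, $f$ is a Laurent series in $s$. So either $|f|\to\infty$ on both halves, or $f$ is bounded on both, in which case we call the branch \emph{finite}. Finite branches tend to points of $Z$. By Puiseux's theorem (see \cite[Lemma 3.3]{Mi}), the ends of a real algebraic curve are the halves of finitely many branches at infinity. In particular a real Milnor branch is a branch at infinity, and its halves are two Milnor arcs.

Let $a$ be the number of distinct asymptotes of all finite branches, whether they are Milnor branches or not.

\begin{lemma}\label{l:key}
If $f$ is not a polynomial in one linear form, then $N\ge4a$.
\end{lemma}

\begin{proof}
Take any $k$ distinct asymptotes of finite branches. For each of them choose a finite branch with this asymptote and of the \emph{least possible order}. Each of the $2k$ halves meets each large circle once. We claim that for any two of these halves $\alpha_1,\alpha_2$, the maximum of $|f|$ on each of the two arcs of $C_r$ joining them tends to infinity with $r$.

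We have $|f|\to\infty$ on all but finitely many rays from the origin. This settles both arcs if $\alpha_1$ and $\alpha_2$ have different limit directions in $S^1$, and it settles the long arc otherwise. For the short arc, rotate the common direction to the positive $x$-axis. Then $\alpha_j$ is a graph $y=\varphi_j(x)$ over $x\gg1$, where $\varphi_j$ has a limit $c_j\in[-\infty,\infty]$, and we may assume $\varphi_1\le\varphi_2$. It suffices to find a graph between these two on which $|f|\to\infty$, since the short arc must cross it.

If $c_1<c_2$, take a line $y=c$ with $c_1<c<c_2$ on which $f$ is not constant. It exists because $f_x\not\equiv0$.

If $c_1=c_2$, then $\alpha_1$ and $\alpha_2$ have the same asymptote, so they are the two halves of one chosen branch. Since $x\to+\infty$ on both, this branch is $(s^{-n},y(s))$ with $n$ even. Write
\[
\tfrac12\bigl(y(s)+y(-s)\bigr)=w(s^2).
\]
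The graph of $\frac12(\varphi_1+\varphi_2)$ is the half $u>0$ of the branch $(u^{-n/2},w(u))$. On this half $w$ tends to $c_1$, so the new branch has the same asymptote, and its order is $n/2$. By minimality it is not finite, so $|f|\to\infty$ along it. (In particular $\alpha_1\ne\alpha_2$.) This proves the claim.

Now take $T$ large enough to exceed $|f|$ on the chosen branches. For $r\gg1$, the halves cut $C_r$ into $2k$ arcs. On each arc, $|f|<T$ at both endpoints and $|f|>T$ somewhere inside, so $|f|=T$ at two interior points at least. Hence $N\ge4k$.
\end{proof}

Let $b$ be the number of finite real Milnor branches. There are $2b$ finite Milnor arcs, each of index at most $\frac12$. So \eqref{eq:basic} and Lemma \ref{l:key} give:

\begin{corollary}\label{c:ab}
If $f$ is not a polynomial in one linear form, then
\[
\ind_\infty(f)\le1+b-a .
\]
\end{corollary}

\subsection{Proof of Theorem \ref{t:bound}}

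The degree $d$ part of $h$ is $\partial_\theta f_d$, which vanishes to order exactly $d_p-1$ at $p\in Z$. Hence $\sum_\beta n_\beta\le d_p-1$, where the sum is over the Milnor branches at $p$. This gives \eqref{eq:e}.

Suppose first that $f=u(y)$ after a rotation. The singularities are isolated, so $u'$ has no real zero and $\ind_\infty(f)=0$. Here $Z=\cL_f=\{p\}$ with $p=[1:0:0]$, and $h=xu'(y)$ has no real branch at $p$. So $e_p=d-1$, and both sides of \eqref{eq:bound} are $0$.

Otherwise Corollary \ref{c:ab} applies. Let $a_p$ and $b_p$ be the contributions of $p\in Z$ to $a$ and $b$. Put $\chi_p=1$ if $p\in\cL_f$, and $\chi_p=0$ if not. Then
\[
a_p+(m_p-b_p)\ge\max\{\rho_p,\chi_p\}.
\]
Indeed, the finite real Milnor branches at $p$ have at most $a_p$ tangent lines, and the remaining real ones have at most $m_p-b_p$. Also $a_p\ge\chi_p$, because a branch of a fibre is finite. Since $m_p=d_p-e_p-1$, we obtain
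\[
b_p-a_p\le d_p-e_p-1-\max\{\rho_p,\chi_p\}\le d_p-e_p-2\chi_p-\max\{\rho_p-1,0\}.
\]
Summing over $p\in Z$ gives \eqref{eq:bound}. \qed

\subsection{The bound in terms of the degree}\label{ss:degree}

Corollary \ref{c:ab} also yields Durfee's bound, in the form given in \cite[Theorem 5.5]{MT}.

\begin{corollary}
If $\cL_f=\emptyset$, then $\ind_\infty(f)=1$. If $|\cL_f|=1$, then $\ind_\infty(f)\le\max\{0,d-3\}$. If $|\cL_f|\ge2$, then $\ind_\infty(f)\le d-3$.
\end{corollary}

\begin{proof}
If $\cL_f=\emptyset$, then $N=0$. By Lemma \ref{l:key} there are no finite arcs, and \eqref{eq:basic} gives the result. The case $|\cL_f|\ge2$ follows from \eqref{eq:bound}.

Let $|\cL_f|=1$. A polynomial in one linear form has index $0$, so we may assume that Corollary \ref{c:ab} applies. Since $a\ge1$, we are done if $b\le\max\{0,d-3\}$, or if $b\le d-2$ and $a\ge2$.

Suppose that $f_d$ has at least two distinct complex roots. Then $b\le\sum_{p\in Z}(d_p-1)\le d-2$. If $b=d-2$, there are exactly two roots, both real, and $b_p=d_p-1$ at each. So a multiple root carries a finite branch. A simple root carries one too, since $f_d$ changes sign there and the root lies in the closure of $F_0$. Thus $a\ge2$.

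It remains to treat $f_d=y^d$. Write $b=b'+b''$, where $b''$ counts the branches tangent to $L^\infty$, so that $b'+2b''\le d-1$. Let $x^mQ(y)$ be the leading term of $f$ as a polynomial in $x$. Then $m\ge1$ and $\deg Q\le d-2$. On a branch counted by $b'$, the coordinate $y$ tends to a root of $Q$. So if $b'>0$, then $Q$ is not constant and the leading term of $h$ is $x^{m+1}Q'(y)$. By Hurwitz's theorem, at most $\deg Q'$ complex roots of $h(x,\cdot)$ stay bounded as $x\to\infty$. Hence $b'\le\max\{0,d-3\}$, which settles the case $b''=0$.

If $b',b''>0$, then $a\ge2$ and $b\le d-2$. If $b'=0<b''$, then $1\le b\le(d-1)/2$, so $b\le d-3$ unless $d=3$. In that last case $f$ is bounded on a branch where $x$ has a double pole and $y$ has a simple pole. This forces $f$ to have no $x^2$ term and a non-zero $xy$ term. The Hessian determinant is then negative, all critical points are saddles, and $\ind_\infty(f)\le0$.
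\end{proof}

\section{Examples}\label{s:ex}

\begin{example}\label{ex:cusp}
Let $f=xy^3-y$. The gradient $(y^3,3xy^2-1)$ has no zero, so $\ind_\infty(f)=0$. We have $d_{Re}=4$ and $\cL_f=Z=\{p,q\}$, where $p=[1:0:0]$ and $q=[0:1:0]$. Since $d_q=1$, there is no Milnor branch at $q$. If the circles are centred at $(x_0,y_0)$, the Milnor set has the equation
\[
(1-x_0z)(3y^2-z^3)-(y-y_0z)y^3=0
\]
in the chart $x=1$ of $\bP^2$. For every centre, its germ at $p$ is one real cusp, with tangent cone $y^2=0$.

Thus $\rho_p=e_p=\deg S_p=1$ and $\deg K_p=0$, and both \eqref{eq:MT} and \eqref{eq:bound} are equalities. If the line $y=0$ were counted in $S_p$ with its multiplicity $2$ in the tangent cone, \eqref{eq:MT} would read $0\le-1$. So the weight $n_\beta-1$ of a real branch in \eqref{eq:e} cannot be replaced by the multiplicity of the branch.
\end{example}

\begin{example}
Let $f=(x-y^2)\bigl((x-y^2)(y^2+1)-1\bigr)$, a polynomial of index $1$ taken from \cite{Dur}. By the computation in \cite[Example 6.3]{MT}, $Z=\cL_f$ is a single point $p$ with $d_p=6$. There are three real Milnor branches at $p$. Two of them are tangent to $L^\infty$, and only one of the three is finite. So $\rho_p=2$, $e_p=2$, $b=1$ and $a\ge1$. The bound \eqref{eq:MT} is $3$, the bound \eqref{eq:bound} is $2$, and Corollary \ref{c:ab} gives the exact value $1$.
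\end{example}

\end{document}
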